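\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}

\title{\LARGE Distinguishable subdivisions in graphs of given average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two subdivisions in a graph are distinguishable if their vertex sets differ. Let $F$ be a graph with $m\geq1$ edges and no isolated vertices. We prove the following results.
\begin{itemize}
\item There is an absolute constant $C$ such that, for every integer $d\geq Cm$, the clique $K_{d+1}$ is the unique graph of average degree at least $d$ with the fewest distinguishable $F$-subdivisions. For complete graphs $F$, the range of $d$ is optimal up to the value of $C$.
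\item For any $\eps>0$ and $d\geq C(\eps)m$, every graph of average degree at least $d$ has at least $(2-\eps)2^{d+1}$ distinguishable $F$-subdivisions, with exactly two exceptions.
\item For $t\geq3$ and all sufficiently large $k$, we find the exact minimum number of distinguishable $K_t$-subdivisions in a graph whose edges each lie in at least $k$ copies of $K_t$.
\end{itemize}

The case $F=K_3$ of the first result is Koml\'os's conjecture on Hamiltonian subsets for large $d$, which was proved by Kim, Liu, Sharifzadeh and Staden. We extend their theorem from cycles to arbitrary subdivisions, with a short proof. The last result determines a function introduced by Tuza in 1990, in all the cases where it grows faster than polynomially.
\end{abstract}

\section{Introduction}

An \emph{$F$-subdivision} is a graph obtained from $F$ by replacing its edges with internally vertex-disjoint paths of length at least one. The vertices that come from $F$ are the \emph{branch vertices}. Two $F$-subdivisions in a graph $G$ are \emph{distinguishable} if they have different vertex sets. We write $s_F(G)$ for the number of subsets of $V(G)$ that are the vertex set of some $F$-subdivision in $G$. If $F$ has at least one edge, then
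\[
s_F(K_{d+1})=\sum_{j=|F|}^{d+1}\binom{d+1}{j}.
\]

A $K_3$-subdivision is a cycle, so $s_{K_3}(G)$ counts the \emph{Hamiltonian subsets} of $G$. In 1981, Koml\'os made the following conjecture (see \cite{KLSS,Tuza}).

\begin{conjecture}\label{con:komlos}
Every graph $G$ with $\delta(G)\geq d$ satisfies $s_{K_3}(G)\geq s_{K_3}(K_{d+1})$.
\end{conjecture}

Tuza \cite{Tuza} gave a lower bound that is exponential in $d$. Kim, Liu, Sharifzadeh and Staden \cite{KLSS} proved Conjecture~\ref{con:komlos} for large $d$, using sublinear expanders and the regularity method. Their theorem needs only average degree at least $d$. It also shows that such a graph has almost twice as many Hamiltonian subsets as $K_{d+1}$, unless it is $K_{d+1}$ or the graph $K_{d+1}*K_d$ formed by a $K_{d+1}$ and a $K_d$ sharing one vertex. Later, Cambie, Gao and Liu \cite{CGL} obtained bounds that take the order of the graph into account.

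\subsection{Counting subdivisions under a degree condition}

Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS} showed that average degree $Ct^2$ forces a $K_t$-subdivision, for an absolute constant $C$. Together with Conjecture~\ref{con:komlos}, this leads to the following question. As far as we know, it has not been answered for any $t\geq4$, even when $d$ is large in terms of $t$.

\begin{question}\label{que}
For which $t$ and $d$ does $K_{d+1}$ minimise $s_{K_t}(G)$ among graphs $G$ of minimum degree, or average degree, at least $d$?
\end{question}

The answer is negative when $t-1\leq d<t(t-2)/8$. Indeed, a $K_t$-subdivision in a bipartite graph has at least $t/2$ branch vertices on one side, and every pair of them needs its own vertex on the other side. Thus $s_{K_t}(K_{d,d})=0<s_{K_t}(K_{d+1})$ in this range. Our main result shows that the answer is positive once $d$ is a large constant multiple of $t^2$. It applies to subdivisions of any graph without isolated vertices.

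\begin{theorem}\label{thm:main}
For any $\eps>0$, there exists $C>0$ such that the following holds. Let $F$ be a graph with $m\geq1$ edges and no isolated vertices, and let $d\geq Cm$ be an integer. If $G$ has average degree at least $d$ and is neither $K_{d+1}$ nor $K_{d+1}*K_d$, then
\[
s_F(G)\geq(2-\eps)2^{d+1}.
\]
\end{theorem}

The constant $2$ cannot be increased, as $K_{d+2}$ shows. Since $s_F(K_{d+1})<2^{d+1}$ and $s_F(K_{d+1}*K_d)>s_F(K_{d+1})$ for $d\geq |F|$, we obtain the exact minimum.

\begin{corollary}\label{cor:min}
There exists $C>0$ such that, for $F$ as above and every integer $d\geq Cm$, every graph $G$ of average degree at least $d$ satisfies $s_F(G)\geq s_F(K_{d+1})$, with equality only for $G=K_{d+1}$.
\end{corollary}

The main step towards Theorem~\ref{thm:main} is to show that the count is exponentially larger unless $G$ has an almost complete subgraph on about $d$ vertices.

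\begin{theorem}\label{thm:stab}
For any $0<\eta\leq1/100$, there exists $C>0$ such that the following holds for $F$ as above and $d\geq Cm$. If $G$ has average degree at least $d-2$, then either $s_F(G)\geq2^{(1+\eta/10)d}$, or $G$ has a subgraph with at most $(1+\eta)d$ vertices and average degree at least $(1-\eta)d$.
\end{theorem}

\subsection{Counting subdivisions under a local condition}

Tuza \cite{Tuza} also considered a local hypothesis. Let $\tau_k(F)$ be the minimum of $s_F(G)$ over all graphs $G$ that have at least one edge and in which every edge lies in at least $k$ copies of $F$. He asked for which $F$ this function is exponential in a power of $k$. Liu, Sharifzadeh and Staden \cite{LSS} proved that this happens only for complete graphs, and that the growth is polynomial for every other $F$. We determine the function exactly for complete graphs.

\begin{corollary}\label{cor:local}
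There exists $C>0$ such that the following holds for $t\geq3$ and $k\geq1$. Let $d$ be the least positive integer with $\binom{d-1}{t-2}\geq k$. If $d\geq Ct^2$, then
\[
\tau_k(K_t)=\sum_{j=t}^{d+1}\binom{d+1}{j}.
\]
\end{corollary}

\begin{proof}
Every edge of $K_{d+1}$ lies in $\binom{d-1}{t-2}\geq k$ copies of $K_t$, which gives the upper bound. Conversely, the ends of an edge lying in $k$ copies of $K_t$ have at least $d-1$ common neighbours. So a graph satisfying the local condition has minimum degree at least $d$ once its isolated vertices are removed, and Corollary~\ref{cor:min} applies.
\end{proof}

Section~\ref{sec:prelim} collects notation and tools. Theorem~\ref{thm:stab} is proved in Section~\ref{sec:stab}, where we treat a sparse case and a dense case. Section~\ref{sec:clique} counts subdivisions around an almost complete subgraph and finishes the proof of Theorem~\ref{thm:main}.

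\section{Preliminary}\label{sec:prelim}

\subsection{Notation}

All graphs are finite and simple. We write $|G|$, $e(G)$, $\delta(G)$ and $d(G)=2e(G)/|G|$ for the order, the number of edges, the minimum degree and the average degree of $G$. For $X\subseteq V(G)$, the subgraphs induced on $X$ and on $V(G)\setminus X$ are $G[X]$ and $G-X$. An \emph{$(X,Y)$-path} runs from $X$ to $Y$ and has no internal vertex in $X\cup Y$. A \emph{block} of $G$ is a maximal $2$-connected subgraph or a bridge.

From now on, $F$ is a graph with $m\geq1$ edges and no isolated vertices, so $|F|\leq2m$. In each statement the constant $C$ is chosen last and does not depend on $F$. Hence the hypothesis $d\geq Cm$ lets us assume that $d$ is large and that $m/d$ is small in terms of all earlier constants. We often use that $s_F(H)\leq s_F(G)$ when $H$ is a subgraph of $G$.

We also use Chernoff's inequality. If $X$ is a sum of independent Bernoulli variables and $0<\theta<1$, then $\mathbb P[X\leq(1-\theta)\mathbb EX]\leq\exp(-\theta^2\mathbb EX/2)$.

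\subsection{Highly connected subgraphs}

The following form of Mader's theorem \cite{Mader} is contained in \cite[Theorem 1.4.3]{Diestel}.

\begin{lemma}[\cite{Mader,Diestel}]\label{lem:mader}
Let $k$ be a positive integer. Every graph $G$ with $d(G)\geq4k$ has a $k$-connected subgraph $H$ with $d(H)>d(G)-2k$.
\end{lemma}

A graph is \emph{$k$-linked} if it has at least $2k$ vertices and any $k$ pairs of vertices, all $2k$ of them distinct, can be joined by vertex-disjoint paths.

\begin{lemma}[\cite{TW}]\label{lem:linked}
Every $10k$-connected graph is $k$-linked.
\end{lemma}

\begin{corollary}\label{cor:exists}
Every $12m$-connected graph $H$ contains an $F$-subdivision.
\end{corollary}

\begin{proof}
Identify $V(F)$ with any set $B$ of $|F|\leq2m$ vertices of $H$. For each edge of $F$ and each of its ends, choose a neighbour of that end in $H-B$. As $\delta(H)\geq12m$, these $2m$ vertices can be chosen distinct. The graph $H-B$ is $10m$-connected, so Lemma~\ref{lem:linked} joins the $m$ resulting pairs by disjoint paths.
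\end{proof}

\begin{lemma}\label{lem:paths}
Let $H$ be $k$-connected, where $k\geq1$, and let $x\neq y$ be vertices of $H$. Then the $(x,y)$-paths in $H$ have at least $2^{k-1}$ different vertex sets.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. For $k\geq2$, choose a neighbour $w\neq y$ of $x$. Both $H-w$ and $H-x$ are $(k-1)$-connected. By induction, the $(x,y)$-paths in $H-w$ give at least $2^{k-2}$ vertex sets, none containing $w$. The $(w,y)$-paths in $H-x$, extended by the edge $xw$, give at least $2^{k-2}$ vertex sets containing $w$.
\end{proof}

\subsection{Tilings and Hamilton paths}

We need a theorem of Grosu and Hladk\'y on partial tilings by bipartite graphs.

\begin{lemma}[\cite{GH}]\label{lem:tiling}
For all integers $1\leq a\leq b$ and any $\gamma>0$, there exists $n_0$ such that the following holds for $n\geq n_0$ and $0<\alpha<1$. Put $\sigma=a\alpha/(a+b)$. If an $n$-vertex graph has at least
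\[
\max\{2\sigma-\sigma^2,\ \alpha^2\}\cdot\frac{n^2}{2}
\]
edges, then it has vertex-disjoint copies of $K_{a,b}$ covering at least $(\alpha-\gamma)n$ vertices.
\end{lemma}

It is enough to know this for each fixed $\alpha$. The maximum above increases with $\alpha$, so rounding $\alpha$ down to a multiple of $\gamma/2$ gives one $n_0$ for all $\alpha$.

\begin{lemma}[\cite{Ore}]\label{lem:ore}
In a graph with $n\geq3$ vertices and minimum degree at least $(n+1)/2$, any two distinct vertices are the ends of a Hamilton path.
\end{lemma}

\section{Subdivisions in graphs without almost complete subgraphs}\label{sec:stab}

This section proves Theorem~\ref{thm:stab}. Fix $0<\eta\leq1/100$, and put
\[
\xi:=\frac{\eta}{100},\qquad K:=\frac{500}{\xi^2}.
\]
We split the proof according to whether the average degree is almost attained on at most $Kd$ vertices.

\begin{lemma}[Sparse case]\label{lem:sparse}
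There exists $C>0$ such that the following holds for $d\geq Cm$. Suppose that $d(G)\geq d-2$ and that every subgraph of $G$ with at most $Kd$ vertices has average degree less than $(1-\xi)d$. Then $s_F(G)\geq2^{2d}$.
\end{lemma}

\begin{lemma}[Dense case]\label{lem:dense}
There exists $C>0$ such that the following holds for $d\geq Cm$. Suppose that $|G|\leq Kd$ and $d(G)\geq(1-\xi)d$, and that every subgraph of $G$ with at most $(1+\eta)d$ vertices has average degree less than $(1-\eta)d$. Then $s_F(G)\geq2^{(1+10\xi)d}$.
\end{lemma}

For Lemma~\ref{lem:sparse}, we show that a random subset containing most of the vertices is likely enough to span a very large subdivision. Any one large set is exponentially unlikely to lie in the random subset, so there must be many such sets.

For Lemma~\ref{lem:dense}, we tile part of the graph with large complete bipartite graphs. A set taking equally many vertices from the two sides of a tile spans a path. We join these paths through a small random reservoir, a standard device going back at least to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. The separation of sparse and dense graphs, and the use of regularity in the dense case (here through Lemma~\ref{lem:tiling}), follow the approach to cycles in \cite{KLSS}.

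\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Suppose that the second outcome fails. If $G$ has a subgraph with at most $Kd$ vertices and average degree at least $(1-\xi)d$, apply Lemma~\ref{lem:dense} to that subgraph. Otherwise apply Lemma~\ref{lem:sparse} to $G$. Either way, $s_F(G)\geq2^{(1+10\xi)d}=2^{(1+\eta/10)d}$.
\end{proof}

\subsection{Counting subdivisions in locally sparse graphs}

\subsubsection{Small dense subgraphs}

Locally sparse graphs are known to have long cycles; see Krivelevich \cite{Kriv} and Haslegrave, Hu, Kim, Liu, Luan and Wang \cite{crux}. We use depth-first search to prove a version in which the cycle avoids a given set.

\begin{lemma}\label{lem:dfs}
Let $L,M$ be positive integers, let $H$ be a graph, and let $S\subseteq V(H)$ with $|S|\leq L$. If every cycle in $H-S$ has at most $2L$ vertices, then $H$ has a subgraph with at most $2M+3L$ vertices and average degree at least $d(H)/(1+6L/M)$.
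\end{lemma}

\begin{proof}
Put $n=|H|$. We may assume that $n>2M+3L$, as otherwise $H$ itself will do. Take a depth-first search forest of $H-S$, and make it a rooted tree by joining a new root to the roots of its components. By the bound on cycle lengths, every edge of $H-S$ joins a vertex to one of its $2L$ nearest ancestors.

We partition $V(H)\setminus S$ as follows. While the current tree has at least $M$ non-root vertices, choose a deepest vertex $v$ with at least $M$ proper descendants in it. Each subtree rooted at a child of $v$ has at most $M$ vertices. Hence some of these subtrees have a union $X$ with $M\leq|X|<2M$. Make $X$ a part and remove it from the tree. When the process stops, any remaining non-root vertices form one last part, for which we take $v$ to be the root. There are at most $n/M+1\leq2n/M$ parts.

Consider a part $X$ and its vertex $v$. If an ancestor of a vertex of $X$ lies outside $X$, then it is $v$ or an ancestor of $v$. Let $H_X$ be the subgraph of $H$ induced on $X$, $S$, the vertex $v$ and the $2L-1$ nearest ancestors of $v$, omitting the new root. Then $|H_X|\leq|X|+3L\leq2M+3L$.

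Every edge of $H$ lies in some $H_X$. This is clear for edges meeting $S$, and for an edge of $H-S$ we take the part containing its deeper end. Therefore
\[
\sum_X e(H_X)\geq e(H)\qquad\text{and}\qquad\sum_X|H_X|\leq n+\frac{2n}{M}\cdot3L .
\]
By averaging, some $H_X$ has the required average degree.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:sparse}}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Put $L:=\lceil8d/\xi\rceil$ and $M:=\lceil24L/\xi\rceil$. Then $2M+3L\leq Kd$.

\begin{claim}\label{cl:large}
Every subgraph $G'$ of $G$ with $d(G')\geq(1-\xi/2)d$ contains an $F$-subdivision with at least $L$ vertices.
\end{claim}

\begin{proof}
Let $k:=\lfloor\xi d/8\rfloor\geq12m$. By Lemma~\ref{lem:mader}, $G'$ has a $k$-connected subgraph $H$ with $d(H)\geq(1-3\xi/4)d$. By Corollary~\ref{cor:exists}, $H$ contains an $F$-subdivision $T$. We may assume that $|T|<L$.

If every cycle in $H-V(T)$ had at most $2L$ vertices, then Lemma~\ref{lem:dfs} would give a subgraph with at most $Kd$ vertices and average degree at least
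\[
\frac{(1-3\xi/4)d}{1+\xi/4}\geq(1-\xi)d,
\]
contrary to the hypothesis. So $H-V(T)$ contains a cycle $Z$ with more than $2L$ vertices.

As $|Z|\geq k$, Menger's theorem gives $\min\{k,|T|\}$ vertex-disjoint $(V(T),V(Z))$-paths in $H$. The subdivision $T$ is the union of $m$ paths, one for each edge of $F$. Two of the connecting paths start on the same one of these, say $P$. Indeed, if $|T|\leq k$ then every vertex of $T$ starts a connecting path, and otherwise we use $k>m$.

Replace the subpath of $P$ between the two starting vertices by the two connecting paths together with the longer arc of $Z$ between their other ends. The result is an $F$-subdivision with at least $L$ vertices.
\end{proof}

Let $n=|G|$. Deleting edges if necessary, we may assume that $(d-2)n/2\leq e(G)\leq dn/2$. Form a random set $W\subseteq V(G)$ by including each vertex independently with probability $p:=1-\xi/4$, and let
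\[
Y:=e(G[W])-\Bigl(1-\frac\xi2\Bigr)\frac{d|W|}{2}.
\]
Since $d$ is large,
\[
\mathbb EY\geq\frac{pn}{2}\Bigl(p(d-2)-\Bigl(1-\frac\xi2\Bigr)d\Bigr)\geq\frac{pn}{2}\Bigl(\frac{\xi d}{4}-2\Bigr)\geq\frac{\xi dn}{20}.
\]
We always have $Y\leq dn/2$, so $\mathbb P[Y>0]\geq\xi/10$.

If $Y>0$, then $W$ is nonempty and $d(G[W])>(1-\xi/2)d$. By Claim~\ref{cl:large}, $W$ then contains the vertex set of an $F$-subdivision with at least $L$ vertices. A fixed set of at least $L$ vertices lies in $W$ with probability at most $p^L\leq e^{-2d}$. The union bound now gives
\[
s_F(G)\geq\frac{\xi}{10}e^{2d}\geq2^{2d}.\qedhere
\]
\end{proof}

\subsection{Counting subdivisions in dense graphs}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Let $k:=\lfloor\xi d\rfloor$. By Lemma~\ref{lem:mader}, $G$ has a $k$-connected subgraph $H$ with $d(H)\geq(1-3\xi)d\geq(1-\eta)d$. By hypothesis, $n:=|H|$ satisfies $(1+\eta)d<n\leq Kd$. Define the constants
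\[
\ell:=\Bigl\lceil\frac{4K}{\xi}\Bigr\rceil,\qquad\rho:=\frac{\xi}{2K},\qquad\mu:=\frac{\xi\rho^\ell}{4},\qquad\nu:=\frac\mu\ell .
\]

\begin{claim}\label{cl:reservoir}
There is a set $R\subseteq V(H)$ with $|R|\leq\xi d$ and the following property. Given any list of at most $\nu d$ pairs, each consisting of two distinct vertices of $H-R$, we can join the pairs by paths whose interiors are nonempty, pairwise disjoint and contained in $R$.
\end{claim}

\begin{proof}
Any two vertices of $H$ are joined by $k$ internally disjoint paths. At most one of these has no internal vertex, and at most $n/\ell\leq\xi d/4$ have more than $\ell$ internal vertices. So at least $\xi d/2$ of them have between $1$ and $\ell$ internal vertices. Fix such a family for every pair.

Put each vertex in $R$ independently with probability $\rho$. For a given pair, the expected number of paths in its family with interior in $R$ is at least $\xi\rho^\ell d/2=2\mu d$. By Chernoff's inequality, fewer than $\mu d$ such paths occur with probability at most $e^{-\mu d/4}$. Also $\mathbb E|R|\leq\xi d/2$, so $\mathbb P[|R|>\xi d]\leq1/2$. Since $(Kd)^2e^{-\mu d/4}<1/2$, we can fix $R$ such that $|R|\leq\xi d$ and every pair has at least $\mu d$ paths in its family with interior in $R$.

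Now join the listed pairs one at a time. Before each step, fewer than $\ell\nu d=\mu d$ vertices of $R$ have been used, and each of them blocks at most one path in the family of the current pair. Hence a path is always available.
\end{proof}

Fix an integer $q\geq K/\nu$ with $2q+1\leq2^{2q\xi}$. We may assume that $m\leq\min\{\nu d/2,\xi d/4\}$. Identify $V(F)$ with a set $B\subseteq V(H)\setminus R$, and let $H':=H-(R\cup B)$. Write
\[
n':=|H'|,\qquad d':=(1-6\xi)d,\qquad\beta:=d'/n'.
\]
We removed at most $3\xi d/2$ vertices. It follows that $n'\geq(1+\eta/2)d$ and
\begin{equation}\label{eq:density}
e(H')\geq(1-3\xi)\frac{dn}{2}-\frac{3\xi d}{2}\,n=\frac{d'n}{2}\geq\beta\,\frac{n'^2}{2},\qquad\beta\leq\frac{1}{1+\eta/2}.
\end{equation}

A \emph{tiling} will mean a family of vertex-disjoint complete bipartite subgraphs of $H'$, called \emph{tiles}, each with at least $2q$ vertices. A set of vertices covered by a tiling is \emph{balanced} if it meets the two sides of each tile in equally many vertices. A tile $K_{a,b}$ has $\sum_j\binom aj\binom bj=\binom{a+b}{a}$ balanced subsets, including the empty set.

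\begin{claim}\label{cl:tiling}
Some tiling has at least $2^{(1+10\xi)d}$ balanced sets.
\end{claim}

\begin{proof}
We apply Lemma~\ref{lem:tiling} to $H'$ with $\gamma=\xi/K$, so that $\gamma n'\leq\xi d$.

Suppose first that $\beta\leq1/16$. Take $(a,b)=(q,7q)$ and $\alpha=4\beta$. Then $\sigma=\beta/2$, so $2\sigma-\sigma^2\leq\beta$ and $\alpha^2=16\beta^2\leq\beta$. By \eqref{eq:density}, there is a tiling by copies of $K_{q,7q}$ covering at least $4d'-\xi d$ vertices. Each tile has $8q$ vertices and $\binom{8q}{q}\geq2^{3q}$ balanced subsets. Hence the number of balanced sets is at least
\[
2^{\frac38(4d'-\xi d)}\geq2^{(1+10\xi)d}.
\]

Suppose next that $\beta>1/16$. Take $(a,b)=(q,q)$ and $\alpha=(1+\eta/5)\beta<1$. Then $\sigma=\alpha/2$. Using $\eta\leq1/100$ and \eqref{eq:density}, we get
\[
2\sigma-\sigma^2=\alpha\Bigl(1-\frac\alpha4\Bigr)\leq\frac{63}{64}\,\alpha\leq\beta,\qquad
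\alpha^2\leq\frac{(1+\eta/5)^2}{1+\eta/2}\,\beta\leq\beta .
\]
So there is a tiling by copies of $K_{q,q}$ covering at least
\[
(1+20\xi)(1-6\xi)d-\xi d\geq(1+12\xi)d
\]
vertices. Each tile has $\binom{2q}{q}\geq2^{2q}/(2q+1)\geq2^{2q(1-\xi)}$ balanced subsets. Hence the number of balanced sets is at least $2^{(1-\xi)(1+12\xi)d}\geq2^{(1+10\xi)d}$.
\end{proof}

Fix such a tiling, and let $U$ be a balanced set. Each nonempty intersection of $U$ with a tile is the vertex set of a path with at least two vertices. Thus $U$ is partitioned into paths $P_1,\dots,P_r$, where $r\leq Kd/(2q)\leq\nu d/2$.

Fix an edge $xy$ of $F$. We replace it by a path that starts at $x$, traverses $P_1,\dots,P_r$ in turn and ends at $y$. This needs $r+1$ connections, and the other edges of $F$ need $m-1$ more. Since $m+r\leq\nu d$, Claim~\ref{cl:reservoir} provides all of them with disjoint interiors in $R$.

We obtain an $F$-subdivision whose vertex set meets $V(H')$ in exactly $U$. Different balanced sets therefore give distinguishable subdivisions, and Claim~\ref{cl:tiling} completes the proof.
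\end{proof}

\section{Subdivisions around an almost complete subgraph}\label{sec:clique}

We deduce Theorem~\ref{thm:main} by applying the following lemma to the blocks of $G$.

\begin{lemma}\label{lem:block}
For any $0<\eps\leq1/2$, there exists $C>0$ such that the following holds for every integer $d\geq Cm$. If $G$ is $2$-connected, $|G|\geq d$ and $d(G)\geq d-2$, then $s_F(G)\geq(1-\eps)2^d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\leq1$, and we use Lemma~\ref{lem:block} with $\eps/2$ in place of $\eps$. An $F$-subdivision has at least two vertices, while two blocks share at most one. Hence $s_F(G)\geq\sum_Bs_F(B)$, where the sum is over the blocks of $G$.

Define the \emph{excess} of a block $B$ by $x(B):=e(B)-d(|B|-1)/2$. If $G$ has $c$ components, then $\sum_B(|B|-1)=|G|-c$, and so
\begin{equation}\label{eq:excess}
\sum_Bx(B)=e(G)-\frac{d(|G|-c)}{2}\geq\frac{cd}{2}.
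\end{equation}
A block with at most $d$ vertices has excess at most $0$, with equality only if it is $K_d$.

Call $B$ \emph{large} if $|B|\geq d+1$ and $x(B)\geq0$. A large block is $2$-connected and has average degree at least $d-1$. Lemma~\ref{lem:block}, with $d+1$ in place of $d$, gives $s_F(B)\geq(1-\eps/2)2^{d+1}$. We are therefore done if there are two large blocks.

Only large blocks have positive excess. So by \eqref{eq:excess} we may assume that there is exactly one large block $B_0$, and that $x(B_0)\geq d/2$. The last inequality says that $d(B_0)\geq d$. If $|B_0|\geq d+2$, then Lemma~\ref{lem:block}, with $d+2$ in place of $d$, gives $s_F(B_0)\geq(2-\eps)2^{d+1}$.

It remains to consider $B_0=K_{d+1}$, whose excess is exactly $d/2$. By \eqref{eq:excess}, $G$ is connected and every other block has excess $0$. These blocks are not large, so they are copies of $K_d$. There are at least two of them, since $G$ is neither $K_{d+1}$ nor $K_{d+1}*K_d$. Applying Lemma~\ref{lem:block} to them as well, we obtain
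\[
s_F(G)\geq\Bigl(1-\frac\eps2\Bigr)\bigl(2^{d+1}+2\cdot2^d\bigr)=(2-\eps)2^{d+1}.\qedhere
\]
\end{proof}

\subsection{Inserting paths into an almost complete subgraph}

Call a set $Q\subseteq V(G)$ a \emph{core} if $|Q|\geq0.999d$ and each vertex of $Q$ is non-adjacent to at most $d/1000$ other vertices of $Q$. A vertex of $G$ is \emph{attached} to $Q$ if it has at least $d/10$ neighbours in $Q$. For large $d$, every vertex of $Q$ is attached to $Q$.

\begin{lemma}\label{lem:insert}
For any $\eps>0$, there exists $C>0$ such that the following holds for $d\geq Cm$. Let $Q$ be a core in $G$, let $A$ be a set of at most $d/500$ vertices attached to $Q$, and put $Q_0:=Q\setminus A$. Then at least $(1-\eps)2^{|Q_0|}$ subsets $U$ of $Q_0$ have the following property. For every family $\mathcal P$ of vertex-disjoint paths in $G-Q_0$ with all ends in $A$, the set $U\cup V(\mathcal P)$ is the vertex set of an $F$-subdivision.
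\end{lemma}

Here $\mathcal P$ may be empty, and its paths may be single vertices.

\begin{proof}
We have $|Q_0|\geq0.997d$, and every vertex of $A$ has at least $0.098d$ neighbours in $Q_0$. By Chernoff's inequality and the union bound, a uniformly random $U\subseteq Q_0$ satisfies the following with probability at least $1-\eps$:
\begin{itemize}
\item $|U|\geq0.4d$;
\item every vertex of $A$ has at least $d/25$ neighbours in $U$.
\end{itemize}
We show that any such $U$ has the required property. Note that any two vertices of $U$ have at least $|U|-2-d/500\geq0.39d$ common neighbours in $U$.

Let $\mathcal P=\{P_1,\dots,P_r\}$, so that $r\leq|A|\leq d/500$. Extend each $P_i$ at both ends by a vertex of $U$, obtaining a path $P_i'$. Since $2r<d/25$, the $2r$ new vertices can be chosen distinct. Identify $V(F)$ with a set of further vertices of $U$, and fix an edge $xy$ of $F$.

Replace every other edge of $F$ by a path of length two through an unused vertex of $U$. In the same way, join $x$ to one end of $P_1'$, the other end of $P_1'$ to one end of $P_2'$, and so on. Altogether this uses at most $3r+3m<0.01d$ vertices of $U$, so a common neighbour is available at every step. We get a path from $x$ to some $z\in U$ that contains all of $P_1,\dots,P_r$, where $z=x$ if $r=0$.

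Let $U'$ consist of $z$, $y$ and the unused vertices of $U$. Then $|U'|\geq0.39d$ and
\[
\delta(G[U'])\geq|U'|-1-\frac{d}{1000}\geq\frac{|U'|+1}{2}.
\]
By Lemma~\ref{lem:ore}, $G[U']$ has a Hamilton path from $z$ to $y$. It completes the path replacing $xy$, and the resulting subdivision has vertex set $U\cup V(\mathcal P)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:block}}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Apply Theorem~\ref{thm:stab} with $\eta=10^{-7}$. Its first outcome is stronger than we need, so assume that $G$ has a subgraph $H_0$ with $|H_0|\leq(1+\eta)d$ and $d(H_0)\geq(1-\eta)d$.

On average, a vertex of $H_0$ is non-adjacent to at most $2\eta d$ other vertices of $H_0$. So at most $3000\eta d$ vertices of $H_0$ are non-adjacent to more than $d/1000$ others. Removing them leaves at least $(1-3001\eta)d\geq0.999d$ vertices, which form a core $Q$. Let $Q^+\supseteq Q$ be the set of all vertices attached to $Q$. There are two cases.

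\medskip\noindent\textbf{Case 1: $|Q^+|\geq d$.}
Choose $A\subseteq Q^+\setminus Q$ with $|A|=\max\{0,d-|Q|\}\leq d/1000$. Every subset of $A$ can be viewed as a family of single-vertex paths. Lemma~\ref{lem:insert} therefore gives
\[
s_F(G)\geq(1-\eps)2^{|Q|}\cdot2^{|A|}\geq(1-\eps)2^d .
\]

\medskip\noindent\textbf{Case 2: $|Q^+|\leq d-1$.}
Put $W:=V(G)\setminus Q^+$, which is nonempty because $|G|\geq d$. We have $e(G[Q^+])\leq(d-2)|Q^+|/2$ and $d(G)\geq d-2$, so at least $(d-2)|W|/2$ edges meet $W$. Each vertex of $W$ has at most
\[
\frac d{10}+|Q^+\setminus Q|\leq\frac d{10}+\frac d{1000}\leq\frac d8
\]
neighbours in $Q^+$. Hence $d(G[W])\geq d-2-d/4\geq d/2$. By Lemma~\ref{lem:mader}, $G[W]$ has a $k$-connected subgraph $H$, where $k:=\lfloor d/8\rfloor$.

Since $G$ is $2$-connected, there are two vertex-disjoint $(Q^+,V(H))$-paths. Let $a,b\in Q^+$ and $x,y\in V(H)$ be their ends. By Lemma~\ref{lem:paths}, the $(x,y)$-paths in $H$ have at least $2^{k-1}$ vertex sets. Extending these paths by the two connecting paths gives at least $2^{k-1}$ paths from $a$ to $b$, with different vertex sets and with all internal vertices in $W$.

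Apply Lemma~\ref{lem:insert} with $A=\{a,b\}$, taking $\mathcal P$ to consist of any one of these paths. The vertex set of the resulting subdivision determines both $U$ and $V(\mathcal P)$. As $\eps\leq1/2$ and $d$ is large, we conclude that
\[
s_F(G)\geq(1-\eps)2^{|Q|-2}\cdot2^{k-1}\geq2^{0.999d+d/8-5}\geq2^d .\qedhere
\]
\end{proof}

\noindent\textbf{Remark.}
Our constant $C$ is very large, because Lemma~\ref{lem:tiling} relies on the regularity lemma. For $d\geq t-1$, Question~\ref{que} has a negative answer when $d<t(t-2)/8$ and a positive answer when $d\geq Ct^2$. We do not settle the range in between, which for $t=3$ includes the small cases of Conjecture~\ref{con:komlos}. It would be interesting to find the best constant $C$ as $t\to\infty$.

\end{document}
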